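# Momentum-space Aharonov-Bohm interferometry in Rashba spin-orbit coupled Bose gases at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference in momentum space can reveal the Berry phase of a Rashba energy band, but the existing proposal for a condensate requires weak interactions, misses the sign of the phase, and has no error estimate. Here we present an interferometer without these limitations. One arm encircles the Dirac point under a force and a rotating in-plane Zeeman field, while the other rests in an uncoupled hyperfine state in the same cloud. For state-independent interactions, we prove an explicit error bound that involves the gas only through its energy per atom above the minimal potential energy. The bound holds for both the exact many-body Schrödinger equation and the Gross-Pitaevskii equation. A variational analysis shows that it is uniform in the atom number for soft repulsive potentials and uniform in the Gross-Pitaevskii coupling. In the latter case it even vanishes as the repulsion grows. We also treat state-dependent interactions and multilevel Raman schemes.

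## I. INTRODUCTION

The Berry phase [1] of an energy band underlies Hall responses, electric polarization, and the classification of topological matter [2]. It plays in momentum space the role that a magnetic flux plays in the Aharonov-Bohm effect [3], and can likewise be measured by interference.

Such measurements have become possible with atoms and ions. Following Ref. [4], a Ramsey interferometer with spin-dependent forces detected the $\pi$ flux of a Dirac point in a hexagonal lattice [5]. Band singularities have since been probed by transporting atoms through them [6], and geometric-phase interference has been seen with trapped ions [7]. Two-dimensional spin-orbit coupling has also been realized [8,9], and the Berry phase of a Rashba band has been reconstructed by state tomography of a noncondensed gas [10].

For a trapped Rashba Bose-Einstein condensate (BEC), the Berry phase acts as a flux through the ring of band minima [11,12]. Hou, Luo, Sun, and Zhang [13] proposed to detect it by reversing an in-plane Zeeman field, so that the BEC splits and travels along both halves of the ring. Their simulations give a fringe contrast that varies monotonically with the Berry phase. This contrast needs a numerical calibration and, as shown below, cannot determine the sign of the phase. The scheme also fails at stronger repulsion, where the BEC takes only one path.

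Interactions are a general obstacle. They can shift the geometric phase [14], and a dynamical instability was named as a likely source of error in Ref. [5]. Nonlinear adiabatic theorems [15–19] treat a nonlinearity that is small or fixed while the driving is slowed down. The adiabatic theorem for extended quantum systems [20] assumes a many-body gap. To our knowledge, no earlier scheme measures the Berry phase of a BEC with an error bound that is uniform in the interaction strength.

In this paper, we give such a scheme and prove the bound. Both arms occupy the same cloud, so the fringe is an internal-state coherence that commutes with a state-independent interaction. Spin-orbit coupling still links this coherence to the motion. We control that link by holding the atoms at the bottom of a tilted band, where their energy limits both their momentum spread and their leakage to the upper band.

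Several ingredients are borrowed. The readout and the state-selective force follow Refs. [4,5], and the absence of clock shifts for symmetric interactions is well known [21]. We use Kato's parallel transport [22] and, optionally, a counterdiabatic field [23], which has served to measure the Berry phase of a qubit [24]. The proof is in the spirit of the modulated-energy method [25]. The new results are the protocol and its uniform accuracy.

Section II defines the model. Section III describes the interferometer and states the bound. Section IV estimates the energy entering the bound, and Sec. V concludes. The proofs of the bound and its extensions are in the Appendices.

## II. MODEL AND HAMILTONIAN

We consider bosons in the $x$-$y$ plane and set $\hbar=m=1$. Each atom has a spin-orbit coupled doublet $\uparrow,\downarrow$ and a reference state $|0\rangle$. The projector on the doublet is $\Pi$, and the Pauli matrices $\boldsymbol\sigma$ annihilate $|0\rangle$. The single-particle Hamiltonian is

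$$
h_{\rm lab}=\tfrac12\mathbf p^2+V+[D\mathbf p+\boldsymbol\delta(t)]\cdot\boldsymbol\sigma-\mathbf F(t)\cdot\mathbf r\,\Pi , \tag{1}
$$

with

$$
V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2),\qquad D\mathbf p=\lambda\,(p_y,\,ap_x,\,0). \tag{2}
$$

Here $\lambda>0$ is the Rashba strength, $|a|\le1$ is its anisotropy, and $\boldsymbol\delta$ is a Zeeman field. The uniform force $\mathbf F$ acts on the doublet only. At $\mathbf F=0$ the doublet has the single-particle Hamiltonian of Ref. [13].

We treat two descriptions of the interaction together. The first is the exact $N$-atom dynamics generated by

$$
H=\sum_i h_{\rm lab}^{(i)}+\sum_{i<j}w(\mathbf r_i-\mathbf r_j), \tag{3}
$$

with $w$ real, even, and bounded. The second is the Gross-Pitaevskii equation (GPE)

$$
i\partial_t\psi=(h_{\rm lab}+g|\psi|^2)\psi,\qquad \|\psi\|=1, \tag{4}
$$

where $|\psi|^2$ is the total density and $g\ge0$ includes the atom number. We consider finite-energy solutions, which obey the usual energy balance.

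In both cases $\langle\cdot\rangle$ is an expectation value per atom and $U$ is the interaction energy per atom. Let $U_*$ be the infimum of $\langle V\rangle+U$ over normalized states. For the GPE this is the Thomas-Fermi energy. The gas starts in the internal state $|0\rangle$, with any spatial state of finite energy. Its *excess energy* is

$$
\mathcal E=\langle\tfrac12\mathbf p^2+V\rangle+U-U_*\ge0 . \tag{5}
$$

The band to be probed is the lower band for $\boldsymbol\delta=\delta_z\hat z$,

$$
E_-(\mathbf K)=\tfrac12\mathbf K^2-|\mathbf d|,\qquad \mathbf d=D\mathbf K+\delta_z\hat z . \tag{6}
$$

Let $\mathbf K(s)$, $0\le s\le1$, be a closed, twice continuously differentiable loop on which $\mathbf d\ne0$. We write $\beta=|\mathbf d|$ and $\mathbf b=\mathbf d/\beta$. In terms of the lower spinor $\zeta$, the Berry phase is

$$
\gamma=i\oint\langle\zeta|\nabla_{\mathbf K}\zeta\rangle\cdot d\mathbf K , \tag{7}
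$$

with the sign convention of Ref. [1]. For $a=1$ and a clockwise circle about the origin, $\gamma=\pi(1-\delta_z/\beta)$. The Rashba ring is the circle $\beta=\lambda^2$, and $\beta>\lambda^2$ is its exterior.

The reflection $x\to-x$, combined with conjugation by $\sigma_x$, reverses $\delta_z$ and preserves every other term in the model of Ref. [13]. A contrast taken in a window symmetric about the $p_y$ axis is therefore even in $\delta_z$. Since $\gamma$ is odd modulo $2\pi$, that contrast cannot distinguish $\gamma$ from $-\gamma$.

## III. INTERFEROMETRY AND ERROR BOUND

We traverse the loop in a time $T$, with $s=t/T$. Dots denote derivatives in $t$ and primes derivatives in $s$. Define

$$
\mathbf p_c=D^{\mathsf T}\mathbf b,\qquad \mathbf v=\nabla E_-=\mathbf K-\mathbf p_c,\qquad \mathbf c=\tfrac12\mathbf b\times\dot{\mathbf b},
$$

and apply the controls

$$
\mathbf F=\dot{\mathbf p}_c,\qquad \boldsymbol\delta=D\mathbf v+\delta_z\hat z+\nu\mathbf c . \tag{8}
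$$

The choice $\nu=0$ gives the *adiabatic* protocol, whose controls require only the dispersion $E_-$. The choice $\nu=1$ gives the *counterdiabatic* protocol.

The in-plane field $D\mathbf v$ turns the band into $E_-(\mathbf p+\mathbf v)-\mathbf v\cdot\mathbf p-\mathbf v^2/2$. This is the original band seen from a frame moving at the group velocity. The force keeps the atoms at $\mathbf p=\mathbf p_c$, where they have the spinor $\zeta(\mathbf K)$ and zero velocity. They thus go around the loop without leaving the reference cloud.

Let $\chi=\zeta(\mathbf K(0))$. At $t=0$ an ideal short pulse performs

$$
|0\rangle\to\frac{|0\rangle+e^{i\mathbf p_c(0)\cdot\mathbf r}|\chi\rangle}{\sqrt2}. \tag{9}
$$

At $t=T$ a second pulse with adjustable phase $\varphi$ closes the interferometer. The output population is a constant plus $\frac12{\rm Re}(e^{-i\varphi}Z_T)$, where

$$
Z_T=2\big\langle e^{-i\mathbf p_c(0)\cdot\mathbf r}\,|0\rangle\langle\chi|\big\rangle_{t=T}. \tag{10}
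$$

The modulus and argument of $Z_T$ are the visibility and phase of the fringe. We measure the deviation from an ideal fringe by

$$
\Delta_T=\big|Z_T-e^{i(\gamma-T\bar e)}\big|,\qquad \bar e=\int_0^1(\tfrac12\mathbf p_c^2-\beta)\,ds . \tag{11}
$$

To state the bound, choose a continuously differentiable function $M(s)\ge\beta(s)$ with $M>\lambda^2$. Define

$$
\rho=\max_s\frac{\lambda}{\sqrt M}<1,\qquad \beta_0=\min_s\beta,\qquad \ell=2\max_s|\mathbf b'|+\int_0^1|\mathbf b\times\mathbf b''|\,ds,
$$

$$
\Lambda=\int_0^1\left[\frac{\rho\,\big(|\mathbf b'|+2T(M-\beta)\big)}{1-\rho}+\frac{|M'|}{(1-\rho^2)M}\right]ds,\qquad J=\frac{(1-\nu)\,\ell}{2T\sqrt{(1-\rho^2)\beta_0}} . \tag{12}
$$

None of these quantities depends on the trap, the atom number, or the interaction.

**Main result.** *The following bounds hold for both Eq. (3) and Eq. (4), for all $N$, $w$, $g$, and $T>0$. For the adiabatic protocol on any loop with $\beta>\lambda^2$, taking $M=\beta$,*

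$$
\Delta_T\le\frac{1+\rho}{2(1-\rho)}\,e^{\Lambda}\,T\big(\sqrt{\mathcal E}+J\big)^2 . \tag{13}
$$

*For the counterdiabatic protocol on any loop,*

$$
\Delta_T\le\frac{\rho}{1-\rho}\,e^{\Lambda}\,T\mathcal E . \tag{14}
$$

The proof is given in Appendix A. It uses neither a many-body gap nor an expansion in the interaction.

For $M=\beta$, the exponent $\Lambda$ is independent of $T$. Choosing $T$ so that $J=\sqrt{\mathcal E}$ in Eq. (13) gives

$$
\Delta_T\le\frac{1+\rho}{1-\rho}\,e^\Lambda\,\ell\,\sqrt{\frac{\mathcal E}{(1-\rho^2)\beta_0}} . \tag{15}
$$

For $a=1$, the condition $\beta>\lambda^2$ says that the tangential inverse effective mass, $1-\lambda^2/\beta$, is positive. Equation (14) also covers loops on or inside the ring, since a large constant $M$ is always admissible. On the ring itself, which is the loop of Ref. [13], the choice $M=4\lambda^2$ gives $\Delta_T\le e^{2\pi+6\lambda^2T}\,T\mathcal E$.

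The dynamical phase $T\bar e$ can be removed without any symmetry of the loop. Runs of durations $T$ and $2T$ give the estimate $\gamma_{\rm est}=\arg(Z_T^2Z_{2T}^*)$. If $\Delta_T,\Delta_{2T}<1$, then

$$
|\gamma_{\rm est}-\gamma|\le2\arcsin\Delta_T+\arcsin\Delta_{2T}\pmod{2\pi}. \tag{16}
$$

This determines the signed phase without a calibration curve. For a centered circle with $a=1$, one may instead subtract the phase of a run held at $\mathbf K(0)$ for the same time, which has the same $\bar e$ and $\gamma=0$.

Real interactions depend slightly on the internal state. Suppose the GPE couplings obey $|g_{\alpha\alpha'}-g|\le\epsilon g$ with $\epsilon\le1/2$, and keep the definitions of $\mathcal E$ and $U_*$ for the common value $g$. Appendix B proves that, for $\beta>\lambda^2$,

$$
\Delta_T\le C\left[T(\mathcal E+\epsilon U_*)+\frac{1-\nu}{\beta_0T}\right], \tag{17}
$$

where $C$ depends only on the band and the loop. Apart from $\mathcal E$, only the state-dependent part of the mean-field energy enters. Appendix C extends the main result to any number of coupled levels, including the three-level schemes of Refs. [8,10].

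## IV. VARIATIONAL ANALYSIS

It remains to show that $\mathcal E$ stays small when the interaction energy is large. We now take the gas to start in its ground state in $|0\rangle$, and write $\bar\omega=(\omega_x+\omega_y)/2$. We derive three estimates. For the GPE with any $g\ge0$,

$$
\mathcal E\le\bar\omega . \tag{18}
$$

For the $N$-atom problem with any $N$ and $w(\mathbf r)=\int\hat w(\mathbf k)e^{i\mathbf k\cdot\mathbf r}d^2k$, where $\hat w\ge0$ is integrable,

$$
\mathcal E\le\bar\omega+\tfrac12w(0). \tag{19}
$$

For the GPE in an isotropic trap with Thomas-Fermi chemical potential $\mu=\omega\sqrt{g/\pi}\ge\omega$,

$$
\mathcal E\le\frac{\omega^2}{\mu}\left(\frac{10}{9}+\frac13\ln\frac\mu\omega\right). \tag{20}
$$

The logarithm in Eq. (20) is the familiar surface contribution to the kinetic energy [26].

For the first two estimates, let $n_0$ be the density of the oscillator ground state. Given a probability distribution $n$, we use the trial orbital $\phi=\sqrt{n*n_0}$. The kinetic energy is convex in the density [27] and translation invariant, so that of $\phi$ is at most $\bar\omega/2$. The trap energy of $\phi$ is $\int Vn+\bar\omega/2$. Convolution with $n_0$ does not increase $\int n^2$. Taking the infimum over $n$ proves Eq. (18).

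For Eq. (19), take $n=N^{-1}\sum_i\delta(\mathbf r-\mathbf r_i)$ and the product state $\phi^{\otimes N}$. With $\tilde n=\int e^{i\mathbf k\cdot\mathbf r}n$ and $|\tilde n_0|\le1$, we have, as in Onsager's lemma [28],

$$
U=\frac{N-1}{2}\int\hat w\,|\tilde n\,\tilde n_0|^2\le\frac N2\int\hat w\,|\tilde n|^2=\frac1N\sum_{i<j}w(\mathbf r_i-\mathbf r_j)+\frac{w(0)}2 .
$$

Taking the infimum over the positions $\mathbf r_i$ proves Eq. (19).

For Eq. (20), let $u=1-\omega^2r^2/2\mu$ and $u_\pm=\max(\pm u,0)$. The Thomas-Fermi density is $n_{\rm TF}=\mu u_+/g$, and $(\mu/g)\int d^2r=2\int_{-\infty}^1du$. For $0<\tau\le1$, we round off its edge by taking

$$
n=\frac{\mu f(u)}{g\mathcal N},\qquad f=u_++\frac{(\tau-|u|)_+^2}{4\tau},\qquad \mathcal N=1+\frac{\tau^2}3 .
$$

The ratio $(df/du)^2/f$ equals $1/\tau$ for $|u|<\tau$ and $1/u$ for $u>\tau$. Hence the kinetic energy is

$$
\frac18\int\frac{|\nabla n|^2}{n}=\frac{\omega^2}{2\mu\mathcal N}\left(1+\tau+\ln\frac1\tau\right).
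$$

The potential energy exceeds $U_*$ by

$$
\int(V-\mu)_+n+\frac g2\int(n-n_{\rm TF})^2\le2\mu\left(\frac{\tau^3}{48}+\frac{\tau^3}{80}+\frac{\tau^4}{54}\right)\le\frac{\mu\tau^3}{9}.
$$

Here we used $\int u_-f\,du=\tau^3/48$, $\int(f-u_+)^2du=\tau^3/40$, and $(f/\mathcal N-u_+)^2\le(f-u_+)^2+\tau^4u_+^2/9$. Setting $\tau=(\omega/\mu)^{2/3}$ gives Eq. (20).

We can now combine these estimates with Sec. III. In the GPE, the adiabatic error at a suitable $T$ is $O(\sqrt{\bar\omega/\beta_0})$ for all $g$. At fixed isotropic trap and fixed loop it tends to zero as $g\to\infty$. The counterdiabatic error at fixed $T$ is $O[(\omega^2/\mu)\ln(\mu/\omega)]$, even though the mean-field phase $\mu T$ diverges. In the exact many-body dynamics, Eq. (19) makes the bound uniform in $N$ at fixed $w$, with no mean-field scaling. It therefore includes phase diffusion and depletion.

As an example, take the GPE with $a=1$ and a uniformly traversed centered circle with $\beta=9\lambda^2$. Then $\rho=1/3$ and $\Lambda\le\pi$. For $\omega=2\pi\times10$ Hz and $\mu=2\pi\times500$ Hz, Eq. (20) gives $\mathcal E<3.04\ {\rm s}^{-1}$. With $T=1$ ms the mean-field phase is $\mu T=\pi$, yet Eq. (14) gives $\Delta_T<0.036$. The stationary reference run has $\Lambda=0$ and $\Delta_T<0.002$. The signed Berry phase is thus obtained with a systematic error below $0.04$ rad in this model. For $\lambda=3$ mm/s, the required acceleration is at most $19\ {\rm m/s^2}$.

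## V. CONCLUSION

We have constructed a momentum-space Aharonov-Bohm interferometer that returns the signed Berry phase of a Rashba band, and proved an explicit bound on its error. The bound involves the gas only through the excess energy $\mathcal E$. For state-independent interactions it is uniform in the atom number and in the GPE coupling, and it improves deep in the Thomas-Fermi regime. This removes the weak-interaction requirement of Ref. [13].

The price is one additional internal state and a state-selective force. We have assumed ideal pulses and controls, and the constants are conservative, especially in Eq. (13). The many-body estimate (19) is useful for soft potentials and does not cover hard cores. Loops on or inside the ring are covered only by the counterdiabatic protocol, and whether the purely adiabatic bound extends to them remains open.

## APPENDIX A: EQUATIONS OF MOTION AND PROOF OF THE BOUND

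*Moving frame.* Define $R(t)$ by $i\dot R=(\mathbf c\cdot\boldsymbol\sigma)R$ and $R(0)=1$. It acts trivially on $|0\rangle$. For any vector $\mathbf a(t)$,

$$
\frac{d}{dt}\big[R^\dagger(\mathbf a\cdot\boldsymbol\sigma)R\big]=R^\dagger\big[(\dot{\mathbf a}-2\mathbf c\times\mathbf a)\cdot\boldsymbol\sigma\big]R . \tag{A1}
$$

Since $2\mathbf c\times\mathbf b=\dot{\mathbf b}$, the upper-band projector

$$
Q=\tfrac12R^\dagger(\Pi+\mathbf b\cdot\boldsymbol\sigma)R
$$

is constant, and $R\chi$ is the instantaneous lower spinor. Because $\mathbf c\cdot\mathbf b=0$, this spinor is parallel transported. Hence $R(T)\chi=e^{i\gamma}\chi$.

Write the state of each atom as $S(t)$ acting on a moving-frame state, where

$$
S=\exp\Big[i\Pi\Big(\mathbf p_c\cdot\mathbf r-\int_0^te\,dt\Big)\Big]R,\qquad e=\tfrac12\mathbf p_c^2-\beta .
$$

This transformation leaves the trap and the interaction unchanged. Using Eq. (8) and $\mathbf p_c\cdot\mathbf p=\mathbf b\cdot D\mathbf p$, the new Hamiltonian $h=S^\dagger h_{\rm lab}S-iS^\dagger\dot S$ is

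$$
h=\tfrac12\mathbf p^2+V+R^\dagger\big[D\mathbf p\cdot(\boldsymbol\sigma+\mathbf b\Pi)+\beta(\Pi+\mathbf b\cdot\boldsymbol\sigma)-(1-\nu)\mathbf c\cdot\boldsymbol\sigma\big]R .
$$

The identity $\{\mathbf a\cdot\boldsymbol\sigma,\frac12(\Pi+\mathbf b\cdot\boldsymbol\sigma)\}=\mathbf a\cdot(\boldsymbol\sigma+\mathbf b\Pi)$ brings it to the form

$$
h=\tfrac12\mathbf p^2+V+\{Y+G,Q\}+2\beta Q, \tag{A2}
$$

where

$$
Y=R^\dagger(D\mathbf p\cdot\boldsymbol\sigma)R,\qquad G=-(1-\nu)R^\dagger(\mathbf c\cdot\boldsymbol\sigma)R .
$$

From Eq. (A1) and $|\mathbf c|=|\dot{\mathbf b}|/2$, we obtain

$$
Y^2\le\lambda^2\mathbf p^2,\quad \dot Y^2\le\lambda^2|\dot{\mathbf b}|^2\mathbf p^2,\quad G^2=\tfrac{1-\nu}4|\dot{\mathbf b}|^2\Pi,\quad \dot G^2=\tfrac{1-\nu}4|\mathbf b\times\ddot{\mathbf b}|^2\Pi . \tag{A3}
$$

All expectation values below refer to this frame. After the first pulse, the gas has its original spatial state, and every atom is in $(|0\rangle+|\chi\rangle)/\sqrt2$. The signal is

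$$
Z_T=e^{i(\gamma-T\bar e)}z(T),\qquad z=2\langle O\rangle,\qquad O=|0\rangle\langle\chi| .
$$

Thus $z(0)=1$ and $\Delta_T=|z(T)-1|$.

*Exact identities.* In both models, for any constant matrix $A$ on the internal states,

$$
\frac d{dt}\big(\langle h\rangle+U\big)=\langle\partial_th\rangle,\qquad \frac d{dt}\langle A\rangle=i\langle[h,A]\rangle . \tag{A4}
$$

The first identity is the energy balance. The second holds because $A$ commutes with $w(\mathbf r_i-\mathbf r_j)$ and with $g|\psi|^2$. In particular, $\langle\Pi\rangle=1/2$ at all times.

*Positivity.* Define $q=\langle Q\rangle$ and nonnegative numbers $\xi,\eta$ by

$$
\xi^2=\langle\tfrac12\mathbf p^2+V\rangle+U-U_*,\qquad \eta^2=2Mq .
$$

By the definition of $U_*$, we have $\langle\mathbf p^2\rangle\le2\xi^2$. For Hermitian $B$, the Cauchy-Schwarz inequality bounds both $|\langle\{B,Q\}\rangle|$ and $|\langle[B,Q]\rangle|$ by $2\sqrt{\langle B^2\rangle q}$. Equation (A3) then gives

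$$
|\langle\{Y,Q\}\rangle|\le2\rho\xi\eta,\qquad |\langle[Y,Q]\rangle|\le2\rho\xi\eta,\qquad |\langle\{\dot Y,Q\}\rangle|\le2\rho|\dot{\mathbf b}|\xi\eta . \tag{A5}
$$

The energy $\mathcal W=\xi^2+\eta^2+\langle\{Y,Q\}\rangle$ is therefore at least $\xi^2+\eta^2-2\rho\xi\eta$. It follows that

$$
2\xi\eta\le\frac{\mathcal W}{1-\rho},\qquad \xi^2,\ \eta^2\le\frac{\mathcal W}{1-\rho^2}. \tag{A6}
$$

Using $\langle\Pi\rangle=1/2$ and $M\ge\beta_0$, we likewise find

$$
|\langle\{G,Q\}\rangle|\le j_0\sqrt{\mathcal W},\qquad |\langle\{\dot G,Q\}\rangle|\le j_1\sqrt{\mathcal W}, \tag{A7}
$$

where

$$
j_0=\frac{(1-\nu)\max|\dot{\mathbf b}|}{2\sqrt{(1-\rho^2)\beta_0}},\qquad j_1(t)=\frac{(1-\nu)|\mathbf b\times\ddot{\mathbf b}|}{2\sqrt{(1-\rho^2)\beta_0}} .
$$

Comparison with Eq. (12) shows that $2j_0+\int_0^Tj_1\,dt=J$.

*Energy growth.* Consider

$$
\mathcal H=\mathcal W+\langle\{G,Q\}\rangle=\langle h\rangle+U-U_*+2(M-\beta)q .
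$$

Since $Q$ annihilates the initial state, $\mathcal H(0)=\mathcal E$. Equation (A4) gives

$$
\dot{\mathcal H}=\langle\{\dot Y+\dot G,Q\}\rangle+2\dot Mq+2(M-\beta)\dot q .
$$

For $\nu=0$ the last term vanishes because $M=\beta$. For $\nu=1$ we have $G=0$ and $\dot q=i\langle[Y,Q]\rangle$. In either case, Eqs. (A5)–(A7) yield

$$
\dot{\mathcal H}\le\kappa\mathcal W+j_1\sqrt{\mathcal W},\qquad \kappa=\frac{\rho\,[\,|\dot{\mathbf b}|+2(M-\beta)]}{1-\rho}+\frac{|\dot M|}{(1-\rho^2)M}. \tag{A8}
$$

Let $\Lambda_t=\int_0^t\kappa\,dt$, so that $\Lambda_T=\Lambda$. Let $\Theta$ be the maximum of $e^{-\Lambda_t/2}\sqrt{\mathcal W}$ on $[0,T]$. Since $|\mathcal W-\mathcal H|\le j_0\sqrt{\mathcal W}$,

$$
\frac d{dt}\big(e^{-\Lambda_t}\mathcal H\big)\le e^{-\Lambda_t}(j_1+\kappa j_0)\sqrt{\mathcal W}\le\Theta\big(j_1+j_0\kappa e^{-\Lambda_t/2}\big).
$$

Integrating, and converting $\mathcal H$ back to $\mathcal W$, gives

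$$
e^{-\Lambda_t}\mathcal W\le\mathcal E+\Theta\Big[\int_0^Tj_1\,dt+2j_0\big(1-e^{-\Lambda_t/2}\big)+j_0e^{-\Lambda_t/2}\Big]\le\mathcal E+J\Theta . \tag{A9}
$$

Hence $\Theta^2\le\mathcal E+J\Theta$, which implies $\Theta\le\sqrt{\mathcal E}+J$. Throughout the run,

$$
\mathcal W\le\mathcal W_*\equiv e^\Lambda\big(\sqrt{\mathcal E}+J\big)^2 . \tag{A10}
$$

*The fringe.* The last two terms of Eq. (A2) annihilate $|0\rangle$, and $OQ=0$. Equation (A4) therefore reduces to

$$
\dot z=-2i\,\langle O(Y+G)Q\rangle . \tag{A11}
$$

We have $\langle OY^2O^\dagger\rangle\le\lambda^2\langle\mathbf p^2\rangle$ and $\langle OG^2O^\dagger\rangle=(1-\nu)|\dot{\mathbf b}|^2/8$. The Cauchy-Schwarz inequality and Eq. (A6) give

$$
|\dot z|\le2\rho\xi\eta+j_0\sqrt{\mathcal W}\le\frac{\rho}{1-\rho}\mathcal W_*+j_0\sqrt{\mathcal W_*}.
$$

For $\nu=1$, we have $j_0=J=0$, and integration over $[0,T]$ proves Eq. (14). For $\nu=0$, we use $j_0\le J/2\le\sqrt{\mathcal W_*}/2$, and integration proves Eq. (13). ∎

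## APPENDIX B: STATE-DEPENDENT INTERACTIONS

In the laboratory basis, let $U=\frac12\sum_{\alpha\alpha'}g_{\alpha\alpha'}\int|\psi_\alpha|^2|\psi_{\alpha'}|^2$ with symmetric $g_{\alpha\alpha'}$. Split it as $U=U_0+U_1$, where $U_0=\frac g2\int|\psi|^4$ and $|U_1|\le\epsilon U_0$. We take $M=\beta$ and write $L=\int_0^1|\mathbf b'|\,ds$. Constants $C$ depend only on the band and the loop.

The term $U_1$ adds to the GPE a Hermitian matrix that commutes with $\Pi$ and has norm at most $\epsilon g|\psi|^2$. The second identity in Eq. (A4) thus gains a term of modulus at most $4\epsilon\|A\|U_0$, while $\langle\Pi\rangle$ remains $1/2$. In the moving frame $U_1$ depends on time through $R$. This adds to the energy balance a term of modulus at most $4\epsilon|\mathbf c|U_0=2\epsilon|\dot{\mathbf b}|U_0$.

We first bound $U_0$. Repeat the energy estimate with $\xi^2=\langle\frac12\mathbf p^2+V\rangle+U$, without subtracting $U_*$. Since $\epsilon\le1/2$,

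$$
U_0\le2\xi^2\le\frac{2\mathcal W}{1-\rho^2}.
$$

The new term in the energy balance is absorbed by adding $2|\dot{\mathbf b}|/(1-\rho^2)$ to $\kappa$. The initial energy is at most $\frac32(U_*+\mathcal E)$. Equation (A10) then gives

$$
U_0\le\bar U\equiv C(U_*+\mathcal E+J^2).
$$

Now repeat the estimate with the original $\kappa$, with $\xi^2=\langle\frac12\mathbf p^2+V\rangle+U_0-U_*$, and with $\mathcal H=\mathcal W+\langle\{G,Q\}\rangle+U_1$. The right side of Eq. (A9) gains four terms, each a multiple of $\epsilon\bar U$. The initial and final values of $U_1$ contribute the factors $1$ and $e^{-\Lambda_t}$. The term $\kappa U_1$ contributes $1-e^{-\Lambda_t}$, and the explicit time dependence contributes $2L$.

Thus Eq. (A10) holds with $\mathcal E$ replaced by $\mathcal E+2(1+L)\epsilon\bar U$. The bound on $|\dot z|$ also gains $8\epsilon\bar U$. Altogether,

$$
\Delta_T\le CT(\mathcal E+\epsilon U_*+J^2),
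$$

which is Eq. (17). ∎

## APPENDIX C: MORE THAN TWO COUPLED LEVELS

Replace the doublet by $n$ levels with Hamiltonian $\frac12\mathbf p^2+\mathbf p\cdot\mathbf A+B_0$, where $A_x$, $A_y$, and $B_0$ are Hermitian matrices. Let $\Pi$ project on these levels, and keep the interaction state independent. Suppose the lowest eigenvalue $e_0$ of $\mathbf K\cdot\mathbf A+B_0$ is simple along the loop. Let $P$ be its projector, and let the constant $2\beta>0$ be a lower bound on the gap above it.

Set

$$
\mathbf p_c=-{\rm tr}(P\mathbf A),\qquad \mathbf v=\mathbf K-\mathbf p_c,\qquad G_0=i[\dot P,P].
$$

Apply the force $\dot{\mathbf p}_c$ and add $\mathbf v\cdot\mathbf A+\nu G_0$ to the Hamiltonian. In a Raman scheme $\mathbf A$ is diagonal, so $\mathbf v\cdot\mathbf A$ is a set of detunings.

Define $S$ as before, with $i\dot R=G_0R$ and $e=\frac12\mathbf p_c^2+e_0$. The projector $Q=R^\dagger(\Pi-P)R$ is again constant [22]. The operator $X=R^\dagger\,\mathbf p\cdot(\mathbf A+\mathbf p_c\Pi)R$ has no $\chi\chi$ matrix element. Hence $X=\{Y,Q\}$ with $Y=X-\frac12QXQ$.

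Equation (A2) now holds with $G=-(1-\nu)R^\dagger G_0R$ and with $2\beta Q$ replaced by

$$
\tilde B=R^\dagger(\mathbf K\cdot\mathbf A+B_0-e_0\Pi)R=Q\tilde BQ\ge2\beta Q .
$$

Let $\lambda$ now denote any constant such that $Y^2\le\lambda^2\mathbf p^2$ along the loop. Smoothness of the loop gives

$$
\dot Y^2\le\frac{C\mathbf p^2}{T^2},\qquad \|G\|+\|\partial_t\tilde B\|\le\frac CT,\qquad \|\dot G\|\le\frac C{T^2}.
$$

Take a constant $M\ge\beta$ with $M>\lambda^2$, and put $\eta^2=\langle\tilde B\rangle+2(M-\beta)q\ge2Mq$. Since $[\tilde B,Q]=0$ and $O\tilde B=0$, the steps from Eq. (A4) to Eq. (A11) carry over. The only change, apart from constants, is that $2\dot Mq$ becomes $\langle\partial_t\tilde B\rangle\le Cq/T$.

For $\nu=0$ and $\beta>\lambda^2$, we obtain $\Delta_T\le C[T\mathcal E+1/(\beta T)]$. For $\nu=1$ and any such loop, we obtain $\Delta_T\le Ce^{C(M-\beta)T}\,T\mathcal E$. The constants are again independent of the trap, the atom number, and the interaction. ∎
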